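\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,latexsym}

\newtheorem{mthm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\oS}{\overline{S}}

\begin{document}

\begin{center}
\bf\large AUTOMORPHISMS OF COMPLETE SYMMETRIC VARIETIES
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Ruzzi determined which smooth projective complex symmetric varieties
with Picard number one are homogeneous under their automorphism group.
We solve this problem for all complete normal symmetric varieties, in
every characteristic different from two. Such a variety is homogeneous
if and only if the closure of the orbit of a maximal split torus is a
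product of projective spaces. The same toric variety determines the
dimension and the reducedness of the automorphism group scheme. In
particular, a completion of an irreducible symmetric space $G/H$
either is a flag variety or has $G$ as its reduced connected
automorphism group.
\end{abstract}

{\small \textit{keywords}: Symmetric varieties, automorphism groups,
toric varieties.}

{\small Mathematics Subject Classification 2020: 14M27, 14J50, 14M17,
14G17}

\bigskip

A Fano variety on which a reductive group acts with a dense orbit may
be homogeneous under a larger group, and it is often hard to tell
whether this happens. A.~Ruzzi settled the question in \cite{Ru} for
the smooth projective completions $X$ with Picard number one of a
complex symmetric space $G/H$, with $G$ semisimple and simply
connected. He showed that $\Aut(X)$ fails to be transitive exactly
when $H=G^\theta$ and the restricted root system is $A_2$ or $G_2$,
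and that $\Aut^0(X)$ is then the image of $G$. His proof runs through
the classification in \cite{Ru2}, and he asked why the exceptions all
have rank two.

For higher Picard number, automorphisms have been studied over
$\mathbb{C}$ for wonderful varieties \cite{Br,P1} and for smooth
toroidal varieties \cite{BB,P2}. The model for these results is the
description of the automorphisms of a toric variety by its roots, due
to Demazure \cite{D1} and Cox \cite{C}. Analogous root subgroups of
spherical varieties are studied, in characteristic zero, in
\cite{AA,AZ}.

Here we extend Ruzzi's theorem by dropping the hypotheses of
smoothness, projectivity, Picard number one, semisimplicity and
characteristic zero. Let $k$ be an algebraically closed field of
characteristic $p\neq2$. Let $X$ be a complete normal equivariant
embedding of a symmetric space $G/H$, where $G$ is connected,
reductive and acts faithfully. Let $S\subset G/H$ be the orbit of the
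base point under a maximal split torus, and let $\oS$ be its closure
in $X$. Write $M$ and $N$ for the lattices of characters and
cocharacters of $S$. Each $G$-stable prime divisor of $X$ defines a
primitive vector of $N$. We denote by $\Delta(X)$ the union of the
orbits of these vectors under the restricted Weyl group $W$.

\begin{mthm}\label{T1}
The following conditions are equivalent:
\begin{enumerate}
\item[(i)] $\Aut(X)$ acts transitively on $X$;
\item[(ii)] the toric variety $\oS$ is a product of projective spaces;
\item[(iii)] $\Delta(X)$ is the set of ray generators of the fan of a
product of projective spaces;
\item[(iv)] $X$ is a product of flag varieties from the table in
\S\ref{flag}.
\end{enumerate}
\end{mthm}

We also determine the size of $\Aut(X)$ in general. Let $\lambda\in M$
be non-zero, with $\la\lambda,\rho\ra\leq1$ for all
$\rho\in\Delta(X)$. We call $\lambda$ a \emph{Demazure root} if
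equality holds for exactly one $\rho$. We call it an
\emph{infinitesimal root} if all the $\rho$ giving equality have the
same image in $N\otimes k$. For $\lambda$ dominant, $\nabla(\lambda)$
is the dual Weyl module of $G$ with highest weight $\lambda$; it is
irreducible if $p=0$. Let $A_X$ be the reduced identity component of
the group scheme $\Aut(X)$.

\begin{mthm}\label{T2}
\begin{enumerate}
\item[(a)] The $G$-module $\Lie(A_X)$ has a filtration whose quotients
are $\g=\Lie(G)$ and one copy of $\nabla(\lambda)$ for each dominant
Demazure root $\lambda$. In particular
\[\dim\Aut(X)=\dim G+\sum_\lambda\dim\nabla(\lambda),\]
and $A_X=G$ if and only if there are no Demazure roots.
\item[(b)] The group scheme $\Aut(X)$ is reduced if and only if every
infinitesimal root is a Demazure root.
\end{enumerate}
\end{mthm}

For semisimple groups, the alternative found by Ruzzi holds for every
completion.

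\begin{mthm}\label{T3}
Suppose $G$ semisimple. Then $G=G'\times G''$ and $X=X'\times X''$,
where $X'$ is a symmetric $G'$-variety with $A_{X'}=G'$, and $X''$ is
a product of flag varieties from the table. In particular, if the
restricted root system is irreducible, then either $X$ is a flag
variety or $A_X=G$.
\end{mthm}

Finally, we obtain the theorem of \cite{Ru} in every characteristic
$p\neq2$, without using \cite{Ru2}. The proof also answers Ruzzi's
question. The set $\Delta(X)$ is a single orbit of a reflection group,
and its convex hull is simplicial. From dimension three on, this leaves
only simplices and cross-polytopes. In the plane every polygon is
simplicial, and the hexagon appears.

\begin{mthm}\label{T4}
Suppose that $G$ is semisimple and that $X$ is smooth and projective
with Picard number one. Then $\oS$ is a projective space, a product of
projective lines, or the del Pezzo surface of degree six. The last
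case occurs if and only if the restricted root system has type $A_2$
or $G_2$ and $M$ is its weight lattice. In that case $\Aut^0(X)=G$ as
a group scheme; in the other cases $X$ is homogeneous.
\end{mthm}

In the setting of \cite{Ru}, the condition on $M$ means that
$H=G^\theta$.

Some of the ideas have earlier sources. The closure of $S$ is used in
\cite{Ru2} to test smoothness, and highly symmetric Fano polytopes are
studied in \cite{VK}. Theorems \ref{T1} and \ref{T3} have Riemannian
analogues: Loos \cite{Lo} characterized the symmetric $R$-spaces by
their unit lattice, and Nagano \cite{N} by the existence of a larger
transformation group. The varieties in our table are classical; see
\cite{AP} for the wider problem of spherical actions on flag
varieties.

Section 1 fixes the notation and recalls what we need about symmetric
spaces. In Section 2 we show how to restrict automorphisms from $X$ to
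$\oS$. Theorem \ref{T2} is proved in Section 3, Theorems \ref{T1} and
\ref{T3} in Section 4, and Theorem \ref{T4} in Section 5.

\section{Introduction and notations}

\subsection{Symmetric varieties}

\subsubsection{First definitions}

Let $\theta$ be an involution of the connected reductive group $G$,
let $H$ be an open subgroup of $G^\theta$, and put $x_0=H/H$. Dividing
by the kernel of the action, we suppose that $G$ is a subgroup scheme
of $\Aut(X)$. This convention covers the groups
$G^\theta\subset H\subset N_G(G^\theta)$ of \cite{Ru}, since for them
$h^{-1}\theta(h)$ lies in $H\cap Z(G)$ for all $h\in H$. The Lie
algebra of $\Aut(X)$ is $H^0(X,T_X)$. As $X$ is normal, a vector field
is regular once it is regular in codimension one.

Fix a torus $T^1$ which is maximal among those inverted by $\theta$, a
maximal torus $T\supset T^1$, and a Borel subgroup $B\supset T$ with
$BH$ open. Put $L=Z_G(T^1)$ and $P=LB$. Then $[L,L]\subset H$, and
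$\theta(P)$ is the opposite parabolic subgroup $P^-$. Let $P_u$ be the
unipotent radical of $P$ and $\Phi_u$ its set of roots. We have
$S=Tx_0=T/(T\cap H)$, so $M$ is a group of characters of $T$, on which
$\theta$ acts by $-1$. With $\s=N\otimes k$ and root vectors
$e_\gamma$, we have
\begin{equation}\label{tangent}
T_{x_0}X=\s\oplus\bigoplus_{\gamma\in\Phi_u}k\,e_\gamma .
\end{equation}

\subsubsection{Restricted root system}\label{restricted}

The following facts hold for all $p\neq2$; see \cite{Ri,He,Sp,dCS}.

The non-zero characters $\gamma-\theta\gamma$, where $\gamma$ is a
root of $G$, form a root system $R\subset M$, possibly non-reduced,
whose coroots lie in $N$. Its positive roots come from $\Phi_u$. Every
element of its Weyl group $W$ is represented by some $n\in N_H(T)$.
Such an $n$ preserves $\s$ and permutes the lines $ke_\gamma$ in
(\ref{tangent}). Moreover $H=H^0(H\cap T^1)$.

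The simple restricted roots are the $\beta-\theta\beta$ with
$\beta\in\Phi_u$ simple. Modulo the roots of $L$, each of them is
$2\beta$ or a sum $\beta+\beta'$ of two simple roots. Different simple
restricted roots involve different simple roots of $\Phi_u$.

The sum $\gamma+\theta\gamma$ is never a root. Hence
$\la\theta\gamma,\gamma^\vee\ra$ is $-2$, $0$ or $1$ for
$\gamma\in\Phi_u$. Let $G_\gamma$ be generated by the root groups of
$\pm\gamma$ and $\pm\theta\gamma$. In the three cases, the orbit
$G_\gamma x_0$ is, up to isogeny,
\begin{equation}\label{three}
SL_2/SO_2,\qquad (SL_2\times SL_2)/SL_2,\qquad SL_3/GL_2 .
\end{equation}

The classification of involutions is the same as over $\mathbb{C}$.
Since $G$ acts faithfully, its connected center lies in $T^1$, and the
character group of $T$ is generated by $M$ and the roots. Thus $G/H$
is determined by the adjoint pair $(G_{ad},\theta)$ and the root datum
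$(M,R)$. A direct sum decomposition of this root datum decomposes $G$
and $G/H$ as products.

\subsubsection{Local description}\label{local}

The open $B$-orbit is $P_u\times S$. For $\mu\in M$, let $f_\mu$ be
the $B$-eigenfunction of weight $\mu$ with $f_\mu(x_0)=1$, so that
$f_\mu(u,s)=\mu(s)^{-1}$. It is regular on $G/H$ if and only if $\mu$
is dominant. For a primitive $v\in N$, let $S_v$ be the affine toric
variety with the single ray $v$. We use the following description of
the boundary.
\begin{itemize}
\item To each primitive dominant $v\in N$ corresponds a smooth
embedding $G/H\cup E_v$, where $E_v$ is an orbit of codimension one.
It contains $P_u\times S_v$ as an open subset, and $f_\mu$ has a pole
of order $\la\mu,v\ra$ along $E_v$. Each $G$-stable prime divisor of
$X$ is the closure of some $E_v$.
\item If $w$ is strictly dominant, the complement of the zero section
in the normal bundle of $E_w$ is $\mathcal{N}=G\times^{P^-}S$. Here
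$[L,L]$ and the unipotent radical of $P^-$ act trivially on $S$.
\end{itemize}
For $G$ adjoint and $H=G^\theta$, this follows from the local
structure of the wonderful compactification \cite{dCS}. In general one
pulls back its standard chart, using the embedding theory of \cite{K}.
For $p=0$ see also \cite{V}.

Let $v_1,\dots,v_m$ be the vectors of the $G$-stable prime divisors of
$X$, so that $\Delta(X)=\bigcup_jWv_j$. For every $\rho\in\Delta(X)$,
the variety $S_\rho$ is open in $\oS$.

\emph{The set $\Delta(X)$ spans $N_{\mathbb{Q}}$ as a cone.} Indeed,
suppose that $\mu\in M$ is non-positive on $\Delta(X)$. After
conjugation by $W$ it is dominant. Then $f_\mu$ is regular on the
complete variety $X$, so $\mu=0$.

\subsection{Generalized flag varieties}\label{flag}

Let $J$ be a simple Jordan algebra of degree $l$. Thus $J$ is $k$, or
the algebra of a quadratic form in at least three variables ($l=2$),
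or the algebra of Hermitian $l\times l$ matrices over a composition
algebra (with $l=3$ for the octonions). Its invertible elements form a
symmetric space under the connected structure group $Str(J)$, with $R$
of type $A_{l-1}$. Every adjoint pair with $R$ of this type arises in
this way.

Write $\mathbb{G}_l(n)$ for the Grassmannian, $\mathbb{LG}_l(2l)$ for
the Lagrangian Grassmannian, $\mathbb{S}_n$ for the spinor variety of
$SO_{2n}$ and $Q^n$ for the quadric of dimension $n$. Each variety
below has an open orbit which is a symmetric space. The group is given
up to the kernel of the action, and all the groups $SO_n$ have
$n\geq3$.

\begin{center}
\begin{tabular}{r|l|l|l}
 & $X$ & $G$ & $R$\\ \hline
1 & $\PP(J_1\oplus\dots\oplus J_s)$ & $\prod Str(J_i)$ & $\prod A_{l_i-1}$\\
2 & $Q^n,\ \mathbb{LG}_l(2l),\ \mathbb{G}_l(2l),\ \mathbb{S}_{2l},\ E_7/P_7$
  & $Str(J)$ & $A_{l-1}$\\
3 & $\mathbb{G}_l(n)$, $n\geq2l$ & $SO_n$ & $B_l$ or $D_l$\\
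4 & $\mathbb{S}_n$ & $SO_n\times SO_n$ & $B_l$ or $D_l$\\
5 & $Q^{n+n'-2}$ & $SO_n\times SO_{n'}$ & $D_2$\\
6 & $E_6/P_1$ & $Sp_8$ & $B_2$\\
7 & $E_7/P_7$ & $SL_8$ & $D_3$\\
8 & $\mathbb{G}_{2l}(2n)$, $n\geq2l$ & $Sp_{2n}$ & $C_l$ or $BC_l$\\
9 & $\mathbb{LG}_{2l}(4l)$ & $Sp_{2l}\times Sp_{2l}$ & $C_l$\\
10 & $G/P'\times G/P'^{-}$, $P'$ cominuscule & simple & $C_l$ or $BC_l$\\
11 & $Q^{n-1}$ & $SO_n$ & $C_1$\\
12 & $E_6/P_1$ & $F_4$ & $BC_1$
\end{tabular}
\end{center}

In row 2 the big cell is $J$. The base point is a non-degenerate
subspace in rows 3 and 8, and the graph of the identity in rows 4 and
9. Row 10 contains all the pairs of Hermitian type.

Rows 6, 7 and 12 are obtained as in \cite[\S3.2]{Ru}. Take an
involution $\sigma$ of type $EI$, $EV$ or $EIV$ which sends the given
parabolic subgroup $P'$ to its opposite. The Lie algebra of the fixed
group of $\sigma$ maps onto the tangent space at the base point. The
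stabilizer is symmetric for the involution defined by the grading of
$P'$. The resulting pairs are $(Sp_8,Sp_4\times Sp_4)$, $(SL_8,Sp_8)$
and $(F_4,Spin_9)$.

In row 1, $\oS$ is the projective space of the diagonal elements. In
row 2 it is the closure $(\PP^1)^l$ of the diagonal of $J$. In row 5
it is a quadric surface, whose rulings are exchanged by $W$.

\section{Some general considerations}

We call an open subset \emph{big} if its complement has codimension at
least two.

\begin{lem}\label{regular}
Let a smooth connected group $A$ act rationally on a complete normal
variety $Z$. Suppose that the action map $a:A\times Z\dashrightarrow Z$
is defined along $\{1\}\times Z^\circ$, for a big open subset
$Z^\circ$. Then the action is regular.
\end{lem}

{\em Proof.} Let $O$ be an affine neighborhood of a point $z$, and let
$g\in k[O]$. Suppose that a polar divisor of $a^*g$ passes through
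$(1,z)$. Its intersection with $\{1\}\times Z$ has codimension at most
one in $Z$ at $z$, so it contains a point of $O\cap Z^\circ$. But
$a^*g$ is regular at such a point. Since $A\times Z$ is normal, it
follows that $a^*g$ is regular at $(1,z)$.

Thus $a$ is defined along $\{1\}\times Z$. By completeness it is
defined on $A'\times Z$ for a neighborhood $A'$ of $1$, and we conclude
because $A=A'A'$. $\square$

\medskip
In particular, complete normal varieties which are isomorphic in
codimension one have the same group $A_Z$.

\begin{lem}\label{split}
Let $Z$ be a complete normal variety which is isomorphic in
codimension one to $Y\times F$, where $F$ is a flag variety. Then
$Z\cong Z_0\times F$, where $Z_0$ is birational to $Y$ and the
isomorphism extends the given birational map.
\end{lem}

{\em Proof.} Write $F=G'/P'$ with $P'$ a parabolic subgroup. By Lemma
\ref{regular}, $G'$ acts on $Z$. So $Z$ contains $Y'\times F$ as a
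$G'$-stable open subset, for some $Y'$ open in $Y$. Let $Z_0$ be the
closure of $Y'\times\{P'/P'\}$. It is fixed pointwise by $P'$, and we
get a proper birational morphism $\pi:Z_0\times F\to Z$.

A $G'$-orbit has at most one $P'$-fixed point. Hence a curve
contracted by $\pi$ has the form $\{z\}\times C$. By the rigidity
lemma, $\{z'\}\times C$ would then be contracted for all $z'$ near
$z$, which is false for $z'\in Y'$. So $\pi$ is finite, and it is an
isomorphism because $Z$ is normal. $\square$

\medskip
For $h\in\s$, let $\partial_h$ be the corresponding invariant vector
field on $S$.

\begin{lem}\label{toric}
Let a smooth connected group $A$ act on a complete normal toric
variety $Z$ with torus $S$. Let $v$ be a ray generator, and let
$\la\lambda,v\ra=1$. If $f_\lambda\partial_v$ comes from an element
$\xi$ of $\Lie(A)$, then $\la\lambda,\rho\ra\leq0$ for all the other
ray generators $\rho$.
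\end{lem}

{\em Proof.} Let $D$ be the divisor of $v$, and let $a$ be the action
map. The class group of $A\times Z$ is generated by those of the
factors, because $Z$ contains a torus. So, after replacing $A$ by a
neighborhood of $1$, there is a rational function $\varphi$ on
$A\times Z$ with divisor $a^*D-A\times D$ and with
$\varphi(1,\cdot)=1$.

Let $f$ be the derivative of $\varphi$ at $1$ in the direction $\xi$.
It is a function on $Z$ with no pole outside $D$. If $t$ is a local
equation of $D$, then $\varphi$ is $a^*t/t$ times a unit. Therefore
$f-\xi(t)/t$ is regular along $D$. Taking $t=f_{-\lambda}$, we see
that the monomial $f_\lambda$ occurs in $f$. Hence $f_\lambda$ has no
pole outside $D$. $\square$

\medskip
We now reach $\oS$ from $X$ by taking fixed points twice. Recall that
the fixed locus of a linearly reductive group in a smooth variety is
smooth, and that its tangent spaces consist of the fixed vectors. This
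applies to $T\cap H$ and, since $p\neq2$, to finite $2$-groups.

Put $G_0=Z_G(T\cap H)^0$. The orbit $G_0x_0$ is a component of the
fixed locus of $T\cap H$ in $G/H$. Let $Y$ be the normalization of its
closure in $X$; it is a complete symmetric $G_0$-variety with the same
torus $S$. The roots of $G_0$ lie in $M$, so $\theta$ changes their
signs.

Let $\Gamma$ be the $2$-torsion subgroup of the image of $T$ in the
adjoint group of $G_0$. It acts on $G_0$ by conjugation and commutes
with $\theta$. It preserves $H\cap G_0$, which is generated by its
identity component and a subgroup of $T$. So $\Gamma$ acts on $G_0x_0$
and fixes $S$ pointwise. No root of $G_0$ is trivial on $\Gamma$.
Hence $S$ is a component of the fixed locus of $\Gamma$.

\begin{lem}\label{slice}
\begin{enumerate}
\item[(i)] The group $\Gamma$ acts on a big open subset of $Y$,
preserves each $G_0$-stable divisor and normalizes $A_Y$.
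\item[(ii)] Let $\xi\in\Lie(A_X)$ be a $T$-eigenvector of weight
$\lambda\in M$, and let $h$ be the component of $\xi(x_0)$ in $\s$.
Then $f_\lambda\partial_h$ comes from the Lie algebra of a smooth
connected group acting on the normalization of $\oS$.
\end{enumerate}
\end{lem}

{\em Proof.} (i) On $(P_u\cap G_0)\times S$, the group $\Gamma$ acts
by conjugation on the first factor. This action extends to each chart
$(P_u\cap G_0)\times S_v$. The last assertion follows from Lemma
\ref{regular}.

(ii) The connected centralizer of $T\cap H$ in $A_X$ is smooth, acts
on $Y$ and has $\xi$ in its Lie algebra. So $\xi$ induces an element
of $\Lie(A_Y)$. Its average over $\Gamma$ lies in the Lie algebra of
the smooth group $(A_Y^\Gamma)^0$. This group preserves the closure of
$S$, and so acts on its normalization. The average has weight
$\lambda$ and takes the value $h$ at $x_0$. Therefore its restriction
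to $S$ is $f_\lambda\partial_h$. $\square$

\section{Vector fields and Demazure roots}

\subsection{Leading terms}

For $\gamma\in\Phi_u$, let $\eta_\gamma$ be the left invariant vector
field on $P_u$ with value $e_\gamma$ at $1$. It has $T$-weight
$\gamma$. A vector field on $P_u\times S$ is a finite sum
\[\xi=\sum_{\nu\in M}f_\nu\,\xi_\nu ,\]
where each $\xi_\nu$ is a combination of the $\eta_\gamma$ and the
$\partial_h$ with coefficients in $k[P_u]$. We call $\nu$ an
\emph{exponent} of $\xi$ if $\xi_\nu\neq0$. The chart $P_u\times S_v$
shows that $\xi$ is regular along $E_v$ if and only if each exponent
satisfies
\begin{equation}\label{boundary}
\la\nu,v\ra\leq0,\qquad\text{or}\qquad
\la\nu,v\ra=1\ \text{ and }\ \xi_\nu\in k[P_u]\,\partial_v .
\end{equation}
If $\xi$ has $T$-weight $\mu$, the components of $\xi(x_0)$ in $\s$
and in $ke_\gamma$ come from the exponents $\mu$ and $\mu-\gamma$
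respectively.

Fix a primitive strictly dominant $w\in N$ which separates the
finitely many exponents of the elements of $H^0(X,T_X)$. Let $V$ be a
$G$-module with $\g\subset V\subset H^0(X,T_X)$. Filter $V$ by the
largest value of $w$ on the exponents. This value is the order of the
pole along $E_w$, computed in the logarithmic tangent bundle. So the
filtration is $G$-stable.

Let $\gr_\nu V$ be the graded piece with exponent $\nu$. Taking the
leading term $f_\nu\xi_\nu$ embeds it $G$-equivariantly in the space
of vector fields on $\mathcal{N}=G\times^{P^-}S$, whose open $B$-orbit
is again $P_u\times S$.

\begin{lem}\label{dominant}
If $\gr_\nu V\neq0$, then $\nu$ is dominant.
\end{lem}

{\em Proof.} Choose a $B$-eigenvector in $\gr_\nu V$; its weight is
dominant. Since it is $P_u$-invariant, it is a multiple of some
$f_\nu\partial_h$ or $f_\nu\eta_\gamma$. In the first case the weight
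is $\nu$ and we are done. In the second case the weight is
$\mu=\nu+\gamma$. Put $\alpha'=\gamma-\theta\gamma$, and let $\alpha$
be a simple restricted root.

Suppose first that $\alpha$ is not proportional to $\alpha'$. Lift the
eigenvector to $\xi\in V$ of weight $\mu$. Then $\xi(x_0)$ has a
non-zero component in $ke_\gamma$. Let $n\in N_H(T)$ represent
$s_\alpha$. Since $s_\alpha\alpha'$ is positive, $n\gamma$ lies in
$\Phi_u$, and $(n\xi)(x_0)$ has a non-zero component in
$ke_{n\gamma}$. Thus $n\mu-n\gamma=s_\alpha\nu$ is an exponent of
$n\xi$. The filtration is $G$-stable, so
$\la s_\alpha\nu,w\ra\leq\la\nu,w\ra$. This means that
$\la\nu,\alpha^\vee\ra\geq0$.

It remains to show that $\la\nu,\alpha'^\vee\ra\geq0$. Suppose that
$\la\mu,\gamma^\vee\ra=0$. Then the root group of $-\gamma$ fixes the
$B$-eigenvector $f_\nu\eta_\gamma$. It also fixes the base point of
$\mathcal{N}$, hence the tangent vector $e_\gamma$ at that point. So
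$[e_\gamma,e_{-\gamma}]$ has image zero in $\s$. This is impossible,
because $\la\alpha',\gamma^\vee\ra\in\{1,2,4\}$ is non-zero in $k$.

Hence $(\mu,\gamma)>0$ for an invariant scalar product. Since
$-\theta\gamma$ is a positive root, we get
\[0<(\mu,\alpha')=(\nu,\alpha')+\tfrac12(\alpha',\alpha').\]
So the integer $\la\nu,\alpha'^\vee\ra$ is greater than $-1$.
$\square$

\begin{lem}\label{zero}
We have $\gr_0V=\g$.
\end{lem}

{\em Proof.} The elements of $\gr_0V$ are $S$-invariant vector fields
on the principal $S$-bundle $\mathcal{N}\to G/P^-$. They project to
$H^0(G/P^-,T_{G/P^-})$, with kernel contained in $\s$. By \cite{D2},
this space of sections is $\Lie(G_{ad})$ in every characteristic,
unless $G/P^-$ has a factor $C_n/P_1$, $B_n/P_n$ ($n\geq2$) or
$G_2/P_1$. These do not occur. Indeed, a factor with Picard number one
comes from a symmetric space of rank one. So it is a quadric under its
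orthogonal group, or $C_n/P_2$, or $F_4/P_4$.

The kernel of $\g\to\gr_0V$ lies in $\Lie(T)$, which acts in the same
way on the open $B$-orbits of $\mathcal{N}$ and $X$. So this map is
injective. The quotient $\gr_0V/\g$ has only the weight zero, hence
$G$ acts trivially on it. It is enough to show that
$\dim(\gr_0V)^T\leq\dim T$.

Represent an element of $(\gr_0V)^T$ by a $T$-invariant $\xi\in V$.
Let $t(\xi)\in\Lie(T_{ad})$ be its projection, and let $h(\xi)$ be the
component of $\xi(x_0)$ in $\s$. The map $(t,h)$ is well defined and
injective on $(\gr_0V)^T$. For a simple restricted root $\alpha$, put
\[\phi_\alpha(\xi)=\alpha(t(\xi))-\alpha(h(\xi)).\]
This form vanishes on $\Lie(T)$. Let $n\in N_H(T)$ represent
$s_\alpha$. Then $\phi_\alpha(n\xi)=-\phi_\alpha(\xi)$, while the
class of $n\xi-\xi$ lies in $\Lie(T)$. As $p\neq2$, we get
$\phi_\alpha=0$.

By \S\ref{restricted}, the simple restricted roots are linearly
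independent on $\Lie(T_{ad})$. Therefore
\[\dim(\gr_0V)^T\leq\dim T_{ad}+\dim S-\operatorname{rank}R=\dim T.
\qquad\square\]

\begin{lem}\label{nonzero}
Suppose that $\lambda\neq0$ and $\gr_\lambda V\neq0$. Then $\lambda$
is a dominant infinitesimal root, and $\gr_\lambda V$ embeds in
$\nabla(\lambda)$. If $V=\Lie(A_X)$, then $\lambda$ is a Demazure
root.
\end{lem}

{\em Proof.} The weight $\lambda$ is dominant by Lemma \ref{dominant}.
So its maximum on $Wv_j$ is attained exactly on $W_\lambda v_j$, where
$W_\lambda$ is the stabilizer of $\lambda$. This maximum is at most
one by (\ref{boundary}). It equals one for some $v=v_j$, because
$\Delta(X)$ spans $N_{\mathbb{Q}}$ as a cone.

By (\ref{boundary}), each element of $\gr_\lambda V$ is the product of
the $G$-invariant field $\partial_v$ on $\mathcal{N}$ with a function.
That function is a section of the line bundle of weight $\lambda$ on
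$G/P^-$. Thus $\gr_\lambda V\subset\nabla(\lambda)$, and it contains
$f_\lambda\partial_v$. Lift this field to $\xi\in V$ of weight
$\lambda$. The component of $\xi(x_0)$ in $\s$ is the image of $v$.

If $\la\lambda,v_i\ra=1$, then $v_i$ is proportional to $v$ in $\s$,
again by (\ref{boundary}). Let $n\in N_H(T)$ represent an element
$\sigma$ of $W_\lambda$. Then $n\xi$ has weight $\lambda$, so its
class in $\gr_\lambda V$ is a multiple of $f_\lambda\partial_v$.
Evaluating at $x_0$ shows that $\sigma v$ is proportional to $v$ in
$\s$. So all the $\rho\in\Delta(X)$ with $\la\lambda,\rho\ra=1$ are
proportional in $\s$. They are equal there, because $\lambda$ takes
the value one on each of them.

If $V=\Lie(A_X)$, apply Lemma \ref{slice}(ii) to $\xi$, and then Lemma
\ref{toric} to the normalization of $\oS$. The elements of $\Delta(X)$
are among the ray generators of this toric variety, so $\lambda$ is a
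Demazure root. $\square$

\subsection{Construction of automorphisms}

We now extend the toric root subgroups of \cite{D1} from $S$ to $X$.

\begin{lem}\label{exist}
Let $\lambda$ be a dominant infinitesimal root, and let $v$ be one of
the $v_j$ with $\la\lambda,v\ra=1$. Then $f_\lambda\partial_v$ is a
regular vector field on $X$. If $\lambda$ is a Demazure root, this
field is tangent to an action of the additive group on $X$.
\end{lem}

{\em Proof.} The formula
\[c\cdot(u,s)=\big(u,\ v(1+cf_\lambda(s))\,s\big)\]
defines a rational action of the additive group on $P_u\times S$. It
sends $f_{-\lambda}$ to $f_{-\lambda}+c$, it is normalized by $B$, and
its derivative is $f_\lambda\partial_v$.

Suppose first that $\lambda$ is a Demazure root. By Lemma
\ref{regular}, it suffices to show that the action is defined along
$c=0$ on a big open subset of $X$. On $P_u\times S_v$ it is a
translation. On the other charts $P_u\times S_{v_j}$ the function
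$f_\lambda$ is regular, so the formula is defined near $c=0$.

It remains to consider $G/H$. Let $P_\beta$ be the minimal parabolic
subgroup of a simple root $\beta\in\Phi_u$. The union of the open sets
$P_\beta x_0$ is big in $G/H$, because a divisor in its complement
would be $G$-stable. The map $B\times SL_2\to P_\beta x_0$, where
$SL_2$ corresponds to $\beta$, is smooth and surjective. Since $B$
normalizes the action, it is enough to prove that $c\cdot x$ is a
regular function of $(c,x)$ near $c=0$, for $x$ in the corresponding
space (\ref{three}).

Put $\alpha=\beta-\theta\beta$. A general point of that space is
$x=us$, with $s\in S$ and $u=\exp(z_1+z_2)$. Here $z_1$ lies in the
root spaces of $\beta$ and $-\theta\beta$. The term $z_2$ occurs only
in the third case, and lies in the root space of $\alpha$. Let $d$ be
the generator of the monoid of Borel eigenfunctions of the space
(\ref{three}). Then $dz_1$ and $dz_2$ are regular:
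\begin{itemize}
\item In the first two cases, $x$ is a $2\times2$ matrix and $d$ is
its lower right entry. The coordinates of $z_1$ are, up to sign, the
off-diagonal entries divided by $d$.
\item In the third case, $x$ is a rank one idempotent matrix
$(a_ib_j)$, and $d=a_3b_1$. The coordinates of $z_1$ are $-b_2/b_1$
and $a_2/a_3$, and that of $z_2$ is $\frac12(a_1/a_3-b_3/b_1)$.
\end{itemize}

The cocharacter $2v$ lifts to $T^1$. Pass to the cover given by the
square root of $1+cf_\lambda$ with value one at $c=0$; it is \'etale
because $p\neq2$. There $v(1+cf_\lambda)$ lifts to an element $t$ of
$T^1$. With $\kappa=(1+cf_\lambda)^{\la\alpha,v\ra/2}$, we have
\begin{equation}\label{comm}
c\cdot x=utu^{-1}x=\exp\big((1-\kappa)z_1+(1-\kappa^2)z_2\big)\,t\,x .
\end{equation}
If $\la\lambda,\alpha^\vee\ra>0$, then $d$ divides $f_\lambda$, which
divides $1-\kappa$. If $\la\lambda,\alpha^\vee\ra=0$, then
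$\la\lambda,s_\alpha v\ra=1$. This forces $s_\alpha v=v$, so
$\kappa=1$. In both cases (\ref{comm}) is regular near $c=0$.

Now let $\lambda$ be any dominant infinitesimal root. The field
$f_\lambda\partial_v$ satisfies (\ref{boundary}) for every $v_j$. By
(\ref{comm}), its value at $x$ is induced by the element
\[f_\lambda\cdot\big(v-\la\alpha,v\ra(\tfrac12z_1+z_2)\big)\]
of $\g$. This is regular if $\la\lambda,\alpha^\vee\ra>0$. Otherwise
$s_\alpha v=v$ in $\s$. Applying $\alpha$ gives $\la\alpha,v\ra=0$ in
$k$, and the expression is again regular. $\square$

\medskip
{\em Proof of Theorem \ref{T2}.} (a) By Lemmas \ref{zero},
\ref{nonzero} and \ref{exist}, the graded pieces of $\Lie(A_X)$ are
$\g$ and one non-zero submodule of $\nabla(\lambda)$ for each dominant
Demazure root $\lambda$. This proves (a) if $p=0$. If $p>0$, it
remains to show that
\begin{equation}\label{lower}
\dim A_X\geq\dim G+\sum_\lambda\dim\nabla(\lambda).
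\end{equation}
We deduce this from the case $p=0$ by specialization.

Choose positive integers $m_j$ such that every inequality in
\[\Pi=\{\mu\in M_{\mathbb{Q}}:\ \la\mu,\rho\ra\leq m_j
\text{ for all $j$ and all }\rho\in Wv_j\}\]
defines a facet. It suffices to take $m_j$ nearly proportional to the
length of $v_j$ in a $W$-invariant metric. Let $F_n\subset k[G/H]$ be
the space of functions with a pole of order at most $nm_j$ along each
$E_{v_j}$. The graded algebra $\bigoplus F_n$ is normal. It is
finitely generated, because its invariants under the unipotent radical
of $B$ are \cite[\S16]{Gr}. Its projective spectrum is a completion of
$G/H$ with the same boundary divisors as $X$. By Lemma \ref{regular},
we may replace $X$ by it. Taking leading terms of functions on
$\mathcal{N}$ gives
\begin{equation}\label{Fn}
\dim F_n\leq\sum_{\mu\in n\Pi\cap M\ \text{dominant}}\dim\nabla(\mu).
\end{equation}

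Lift $(G,T)$ to the ring $\Lambda$ of Witt vectors of $k$. The
automorphism scheme of this pair is smooth and $2$ is invertible, so
$\theta$ lifts to an involution. Its fixed group is smooth with
reductive identity component, and $H=H^0(H\cap T^1)$ lifts as well.
Thus $G/H$ is the special fibre of a smooth affine $\Lambda$-scheme,
whose geometric generic fibre is a symmetric space with the same
$(M,R)$. (See also \cite{BS} for integral models.)

On the generic fibre, the analogue of $F_n$ is the sum of the simple
modules indexed as in (\ref{Fn}). Let $\mathcal{F}_n$ be its
intersection with the coordinate ring over $\Lambda$. Then
$\mathcal{F}_n\otimes k$ is a submodule of $k[G/H]$ with the same
character.

In a $G$-module of functions, the largest order of a pole along
$E_{v_j}$ is attained by a $T$-eigenfunction whose restriction to
$S_{v_j}$ has a pole of that order. This holds because $E_{v_j}$ is an
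orbit. So the order is $\la\mu,v_j\ra$ for a weight $\mu$ of the
module. As $v_j$ is dominant, we get
$\mathcal{F}_n\otimes k\subset F_n$, and equality holds by (\ref{Fn}).

By Nakayama's lemma, $\bigoplus\mathcal{F}_n$ is finitely generated.
Its projective spectrum is a flat projective family with special fibre
$X$, and its geometric generic fibre has the same Demazure roots. The
dimension of the automorphism group is upper semicontinuous in such a
family. This gives (\ref{lower}).

(b) If every infinitesimal root is a Demazure root, then Lemmas
\ref{zero} and \ref{nonzero} and part (a) give
$\dim H^0(X,T_X)\leq\dim A_X$. So $\Aut(X)$ is smooth. Otherwise there
is a dominant infinitesimal root $\lambda$ which is not a Demazure
root. The field $f_\lambda\partial_v$ is then regular by Lemma
\ref{exist}, and it is not in $\Lie(A_X)$ by Lemma \ref{nonzero}.
$\square$

\medskip
\textbf{Remark 3.1.} Non-reduced groups do occur. The completion
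$\{\det x=t^n\}$ of $SL_n$, with $n\geq3$, has the single boundary
vector $(1,\dots,1,1-n)$. It has no Demazure root, but $\varepsilon_1$
is an infinitesimal root when $p$ divides $n$. In the non-reduced case
our argument bounds $\dim H^0(X,T_X)$ but does not compute it.

\section{Homogeneous varieties}

{\em Proof of Theorem \ref{T1}.} It is clear that (iv) implies (i).

\emph{(i) implies (ii).} Let $Z$ be homogeneous under a smooth
connected group $A$. Let $\Gamma'$ be a smooth linearly reductive
group of automorphisms of $Z$ which normalizes $A$. Then each
component of $Z^{\Gamma'}$ is homogeneous under $(A^{\Gamma'})^0$.
Indeed, let $z$ be a fixed point. The bijective morphism
$A/(A_z)_{red}\to Z$ reduces us to the case of a separable orbit map.
In that case $\Lie(A)^{\Gamma'}$ maps onto $(T_zZ)^{\Gamma'}$, so the
orbit of $z$ is open in the fixed locus.

If $\Aut(X)$ is transitive, so is $A_X$, because $\Aut(X)$ preserves
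the open $A_X$-orbit. Taking $\Gamma'=T\cap H$, we find that $Y$ is a
homogeneous subvariety of $X$. By Lemma \ref{slice}(i), the domain of
definition of each element of $\Gamma$ is $A_Y$-stable. So $\Gamma$
acts on all of $Y$. Taking $\Gamma'=\Gamma$, we find that $\oS$ is
homogeneous. In particular it is smooth and projective, and its
effective divisors are nef. A toric variety with these properties is a
product of projective spaces \cite[\S5]{FS}.

\emph{(ii) implies (iii).} The elements of $\Delta(X)$ are ray
generators of $\oS$, and they span $N_{\mathbb{Q}}$ as a cone. No
proper subset of the ray generators of a product of projective spaces
does so.

\emph{(iii) implies (iv).} The group $W$ acts on the fan of the given
product of projective spaces. A reflection either exchanges two rays
of one factor or exchanges two factors $\PP^1$, and it fixes all the
other rays. So the $W$-orbits on the set of factors split the triple
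$(M,R,\Delta(X))$ into summands of two kinds.
\begin{enumerate}
\item[(a)] The fan is that of $\PP^n$, where $n\geq2$ or $R$ is empty.
The group $W$ is a product of symmetric groups, and $R$ consists of
the corresponding roots $\varepsilon_i-\varepsilon_j$.
\item[(b)] The fan is that of $(\PP^1)^l$, with $M=N=\mathbb{Z}^l$,
and $W$ is transitive on the factors. After changing some signs, $R$
is the standard system $A_{l-1}$, $B_l$, $C_l$, $BC_l$ or $D_l$ in
$\mathbb{Z}^l$.
\end{enumerate}
The lengths of the roots are forced here by the conditions
$R\subset M$ and $R^\vee\subset N$.

We claim that each such summand is realized in the table, for every
adjoint pair with the given system $R$. Row 1 realizes (a). Row 2
realizes (b) with $R=A_{l-1}$, and row 5 realizes (b) with $R=D_2$.
The choice of an end of a diagram $A_l$ or $D_4$ does not matter,
because the automorphisms of these diagrams lift to the adjoint pair
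(by $\theta$ and by triality).

In the remaining cases $G$ is semisimple and $R$ is irreducible. The
adjoint pairs with $R$ of type $B_l$, $C_l$, $BC_l$ or $D_l$ are those
of rows 3, 4, 8, 9, 10 and 12, apart from the coincidences with $A_1$
and $A_3$. By the implications already proved, every variety in the
table gives a triple of kind (a) or (b). By Lemma \ref{split}, two
such varieties with the same adjoint pair and the same triple are
isomorphic.

The triple is determined by the type of $R$, except for $A_1$, $B_2$
and $A_3$, which have two triples each. For every adjoint pair of
these three types, the table contains two non-isomorphic varieties:
\begin{itemize}
\item for $A_1$, the varieties $\PP^{n-1}$ and $Q^{n-1}$;
\item for $B_2$, the pair $\mathbb{G}_2(n)$, $Q^{n-2}\times Q^{n-2}$,
or the pair $\mathbb{S}_5$, $\mathbb{LG}_4(8)$, or the pair
$E_6/P_1$, $\mathbb{G}_4(8)$;
\item for $A_3$, the space $\PP(J)$ and one of $\mathbb{G}_3(6)$,
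$\mathbb{S}_6$, $E_7/P_7$.
\end{itemize}
So both triples are realized, and the claim follows.

By \S\ref{restricted}, some product of varieties from the table has
the same open orbit and the same boundary divisors as $X$. It is
isomorphic to $X$ by Lemma \ref{split}. $\square$

\medskip
{\em Proof of Theorem \ref{T3}.} If there is no Demazure root, then
$A_X=G$ by Theorem \ref{T2}. Otherwise let $\lambda$ be a dominant
one, and let $v$ be the boundary vector with $\la\lambda,v\ra=1$. It
suffices to split off one factor from the table and to argue by
induction on the dimension.

Write $v=\sum a_i\omega_i^\vee$ and $\lambda=\sum b_i\omega_i$ in
terms of the fundamental coweights and weights of $R$. The
coefficients are non-negative integers. If $b_i=0$, then
$\la\lambda,s_{\alpha_i}v\ra=1$, so $a_i=0$.

Two non-zero dominant vectors of an irreducible root system have
positive pairing. Hence the other boundary vectors vanish on each
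component of $R$ where $\lambda\neq0$. Since $\Delta(X)$ spans
$N_{\mathbb{Q}}$, the vector $v$ is non-zero on each such component.
Let $R_1$ be the union of these components. We have
\[1=\la\lambda,v\ra\geq\sum_{a_i>0}a_ib_i\la\omega_i,\omega_i^\vee\ra .\]

The number $\la\omega_i,\omega_i^\vee\ra$ equals $l/(l+1)$ at the ends
of $A_l$. It equals $1$ at the first node of $B_l$, $C_l$ ($l\geq2$),
$D_l$ ($l\geq3$) and $BC_l$. Up to isomorphisms of diagrams, it
exceeds $1$ at all other nodes. This leaves two possibilities:
\begin{itemize}
\item $R_1=A_l$, with $v=\omega_1^\vee$ and
$\lambda=\omega_1+\omega_l$;
\item $R_1=B_l$, $C_l$, $BC_l$ or $D_l$ (including $C_1$ and $D_2$),
with $v=\lambda=\varepsilon_1$ in the standard coordinates.
\end{itemize}

In both cases $W\lambda$ and $Wv$ generate mutually dual lattices
$M_1$ and $N_1$. Therefore $M=M_1\oplus N_1^\perp$, and $G/H$ splits
accordingly. The set $Wv\subset N_1$ is the set of ray generators of
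$\PP^l$ or $(\PP^1)^l$. As we have just seen, it is realized by a
variety $F$ of the table. The other boundary vectors lie in
$M_1^\perp$. So $X$ is isomorphic in codimension one to the product of
$F$ with an embedding of the other factor of $G/H$. By Lemma
\ref{split}, $F$ is a direct factor of $X$. $\square$

\medskip
\textbf{Remark 4.1.} If $A_X=G$, every automorphism of $X$ normalizes
$G$ and preserves $G/H$. So the group of all automorphisms of $X$ is
generated by $G$ and by those automorphisms of the pair $(G,H)$ which
preserve the colored fan of $X$.

\section{Smooth varieties with Picard number one}

{\em Proof of Theorem \ref{T4}.} The variety $G/H$ is affine and has
no non-constant invertible functions. So its complement in $X$ is a
divisor whose components are linearly independent in the Picard group.
It is therefore a single ample prime divisor $E$, and $\Delta(X)=Wv$.

As a component of the fixed locus of $T\cap H$, the closure of
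$G_0x_0$ is smooth, and so it equals $Y$. By Lemma \ref{slice}(i),
$\Gamma$ acts on a big open subset of $Y$ and preserves the ample
divisor $E|_Y$. Hence it acts on the section ring of this divisor, and
so on $Y$. It follows that $\oS$ is smooth.

Consider the polytope of the ample divisor $E|_{\oS}$. It is contained
in
\[\Pi=\{\mu:\la\mu,\rho\ra\leq1\text{ for all }\rho\in Wv\},\]
because $E$ meets each $S_\rho$ transversally. It contains $\Pi$,
because $f_\mu$ is a section of $nE$ for every dominant
$\mu\in n\Pi\cap M$. Thus the fan of $\oS$ consists of the cones over
the faces of the convex hull $\Pi^*$ of $Wv$. In particular, all the
proper faces of $\Pi^*$ are simplices. Put $r=\dim S$.

Suppose that $r\geq3$. For each set $I$ of simple restricted roots,
the convex hull of $W_Iv$ is a face of $\Pi^*$. If two simple roots
were non-zero on $v$, they would give a two-dimensional face with at
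least four vertices. So $v$ is a multiple of one fundamental coweight
$\omega_i^\vee$, and $R$ is irreducible.

For a proper connected subdiagram $I$ containing $i$, the face is a
simplex of dimension $|I|$ on whose vertices $W_I$ is transitive.
Hence $I$ has type $A$, and $i$ is one of its ends. Up to isomorphisms
of diagrams, $i$ is then the first node of $A_r$, $B_r$, $C_r$, $BC_r$
or $D_r$. So $\Pi^*$ is a simplex or a cross-polytope, and the smooth
toric variety $\oS$ is $\PP^r$ or $(\PP^1)^r$. The same is obviously
true for $r=1$.

Suppose that $r=2$. The $n$ boundary curves of $\oS$ have the same
self-intersection $a$, and $n(a+3)=12$ by Noether's formula. Since all
the points of $Wv$ are vertices of $\Pi^*$, we have $a\geq-1$. So $n$
is $3$, $4$ or $6$, and $\oS$ is $\PP^2$, $\PP^1\times\PP^1$ or the
del Pezzo surface of degree six.

If $n=4$, then $W$ is a $2$-group. If $n=3$, then $R=A_2$ and $N$ is
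the coweight lattice. If $n=6$, then $R$ is $A_2$ or $G_2$. In type
$A_2$ the six shortest vectors of $N$ then form a single orbit, so $N$
is the coroot lattice. In type $G_2$ there is only one possible
lattice. This proves the criterion for the del Pezzo case.

If $\oS$ is a product of projective spaces, $X$ is homogeneous by
Theorem \ref{T1}. In the hexagon, each vertex is the sum of its two
neighbors. An infinitesimal root would therefore take the value one on
two adjacent vertices. These form a basis of $N$, so they are distinct
in $N\otimes k$. Thus there is no infinitesimal root, and
$\Aut^0(X)=G$ by Theorem \ref{T2}. $\square$

\end{document}
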